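\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\mult}{mult}

\title{A Short Proof of the Vanishing Criterion for Milnor Fibers of Line Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xie, Yu and Zheng recently found a combinatorial criterion for the vanishing of a monodromy eigenspace in the first cohomology of the Milnor fiber of a line arrangement. They prove it by Hodge theory on an equivariant resolution of a cyclic cover of the plane. We give a short proof that needs neither the resolution nor Hodge theory. It rests on a dimension count for plane curves and on the unique fixed point of an affine map of the line, and it works for rank one local systems over any field. Together with a linear algebra argument of de Borbon and Panov, it also shows that the eigenvalues of an essential arrangement have order at most five, without the Bogomolov--Miyaoka--Yau inequality.
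\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Consider an arrangement $\calA=\{l_1,\dots,l_d\}$ of distinct lines $l_i=\{L_i=0\}$ in $\CC\PP^2$, with complement $U$. We write $\calL_2$ for the set of points lying on at least two of the lines, and $\mult(p)$ for the number of lines through $p$. The arrangement is \textbf{essential} if its lines have no common point. Its Milnor fiber and monodromy are
\[
F=\Big\{x\in\CC^3\ \Big|\ \prod_{i=1}^d L_i(x)=1\Big\},\qquad h\colon F\to F,\quad h(x)=e^{2\pi\sqrt{-1}/d}x .
\]
The projection $f\colon F\to U$ is a cyclic covering whose deck group is generated by $h$. Let $H^1(F,\CC)_\zeta$ be the $\zeta$-eigenspace of $h^*$. It is zero unless $\zeta^d=1$.

For $\zeta=1$ this space is $H^1(U,\CC)$, and the whole cohomology ring of $U$ is described combinatorially by Orlik--Solomon \cite{OS}. The other eigenspaces are much less understood. Papadima and Suciu computed them for arrangements with only double and triple points, and made the following prediction.

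\begin{conj}[{see \cite[Conjecture~1.9]{PS}}]\label{conj: PS}
If $\calA$ is essential and the order of $\zeta$ is a prime power greater than $4$, then $H^1(F,\CC)_\zeta=0$.
\end{conj}

Vanishing theorems for these eigenspaces go back to Libgober \cite{Lib} and Cohen--Dimca--Orlik \cite{CDO}; see \cite{Xie} for recent combinatorial criteria. Bailet, Dimca and Yoshinaga \cite[Theorem~4.1]{BDY} obtained vanishing when, on a blowup of the plane, some boundary curves with nontrivial monodromy have an affine complement. They also showed that this affineness is not determined by the combinatorics. The main theorem of Xie, Yu and Zheng \cite{XYZ}, which we reprove here, asks only for a numerical inequality.

\begin{thm}[{\cite[Theorem~1.5]{XYZ}}]\label{thm: main}
Let $m>1$ be a divisor of $d$, and let $\Sigma_m(\calA)$ be the set of points of $\calL_2$ whose multiplicity is at least $3$ and divisible by $m$. Assume that some $(\lambda_1,\dots,\lambda_d)\in\RR^d$ satisfies
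\[
\sum_{p\in\Sigma_m(\calA)}\Big(\sum_{i:\,p\in l_i}\lambda_i\Big)^2<\Big(\sum_{i=1}^d\lambda_i\Big)^2 .
\]
Then $H^1(F,\CC)_\zeta=0$ for every root of unity $\zeta$ of order $m$.
\end{thm}

The proof in \cite{XYZ} resolves a compactification of $F$ equivariantly and follows the action of $h$ on every boundary curve. It then extends cohomology classes across the boundary, and applies the Hodge decomposition and the Hodge--Riemann relations.

We use none of these steps. The inequality gives, by counting coefficients, a pencil of plane curves. Some member of the pencil stays close to the lines and carries all of $\pi_1(U)$. On the other hand, every class in question is trivial close to the lines. Apart from basic facts on blowups, coverings and fundamental groups, the only result we quote is that a regular function is a fiber bundle away from finitely many values. The argument also applies to non-unitary local systems and in positive characteristic (Remark~\ref{rmk: general}).

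The chief consequence of Theorem~\ref{thm: main} settles Conjecture~\ref{conj: PS} for every order except $5$.

\begin{thm}[{\cite[Theorem~1.6]{XYZ}}]\label{thm: order}
If $\calA$ is essential, then every eigenvalue of $h^*$ on $H^1(F,\CC)$ has order at most $5$.
\end{thm}

In \cite{XYZ} this is deduced with Hirzebruch's inequality, and so it depends on the Bogomolov--Miyaoka--Yau inequality. We observe that an inequality of Langer \cite{Lan} serves equally well. The latter has an elementary proof, due to de Borbon and Panov \cite{dBP}, which we include.

We construct the pencil in \S\ref{sec: pencil} and prove Theorem~\ref{thm: main} in \S\ref{sec: proof}. Section~\ref{sec: applications} is needed only for Theorem~\ref{thm: order}.

\medskip
\noindent\textbf{Acknowledgment.}
Both theorems are due to Xie, Yu and Zheng, and our route to them borrows several known ideas. Local triviality near curves with nontrivial monodromy (Lemma~\ref{lem: local}) is used in sheaf-theoretic form in \cite{CDO,BDY}. Lemma~\ref{lem: loops} is a Lefschetz-type statement in the tradition of Fulton--Lazarsfeld \cite{FL} and Nori \cite{Nor}, and its proof by a fibration with a section follows the Zariski--van Kampen method. Our point is that the explicit pencil of \S\ref{sec: pencil} links these two ideas, replacing both the affineness hypothesis of \cite{BDY} and the Hodge theory of \cite{XYZ}.

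\section{A pencil with a continuous section}\label{sec: pencil}

Let $\Sigma$ be any subset of $\calL_2$. Let $Y$ be the blowup of $\CC\PP^2$ at $\Sigma$, with exceptional curves $E_p$, and let $D\subset Y$ be the union of the strict transforms of the lines. We regard $U$ as an open subset of $Y\setminus D$. For $\lambda\in\RR^d$ put
\[
\lambda(p)=\sum_{i:\,p\in l_i}\lambda_i,\qquad Q(\lambda)=\Big(\sum_{i=1}^d\lambda_i\Big)^2-\sum_{p\in\Sigma}\lambda(p)^2 .
\]

\begin{prop}\label{prop: pencil}
If $Q$ takes a positive value, then there are a regular function $\psi\colon Y\setminus D\to\CC$ and a continuous map $s\colon\CC\to U$ with $\psi\circ s=\id_\CC$.
\end{prop}

\begin{proof}
Two lines meet only once, so for $i\neq j$ the coefficient of $\lambda_i\lambda_j$ in $Q$ is $0$ or $2$. Replacing each $\lambda_i$ by $|\lambda_i|$ therefore does not decrease $Q$. After a small perturbation and clearing of denominators, we get a vector $n=(n_1,\dots,n_d)$ of positive integers with $Q(n)>0$. Put $N=\sum_i n_i$. Replacing $n$ by a large multiple, we may assume that
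\[
N(N+1)-\sum_{p\in\Sigma}n(p)\big(n(p)+1\big)=Q(n)+N-\sum_{p\in\Sigma}n(p)>0 ,
\]
since $Q$ is quadratic and the other terms on the right are linear.

Forms of degree $N-1$ in three variables have $N(N+1)/2$ coefficients. Vanishing to order at least $n(p)$ at $p$ is expressed by $n(p)(n(p)+1)/2$ linear equations. Hence there is a form $G\neq0$ of degree $N-1$ that vanishes to order at least $n(p)$ at every $p\in\Sigma$.

The form $P=\prod_i L_i^{n_i}$ has degree $N$, so it does not divide $G$. After renumbering the lines, we can write $G=L_1^{n_1-k}G_0$ with $1\leq k\leq n_1$ and $L_1\nmid G_0$. Choose a point $q\in l_1\setminus\calL_2$ with $G_0(q)\neq0$, and a line $\{L=0\}\neq l_1$ through $q$. Define the rational function
\[
\psi=\frac{LG}{P}.
\]
At $p\in\Sigma$ the denominator vanishes to order exactly $n(p)$, and the numerator to order at least $n(p)$. So $\psi$ has no pole along $E_p$, and it is regular on $Y\setminus D$.

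Let $L'$ be a linear form with $L'(q)\neq0$. In the affine coordinates $x_0=L/L'$ and $y=L_1/L'$ centered at $q$, we have $\psi=vx_0/y^k$, where $v$ is holomorphic and nonzero at $q$. Thus $x=vx_0$ and $y$ are local coordinates in which
\[
\psi=x/y^k .
\]
Choose $0<\varepsilon\leq1$ so that the bidisc $|x|,|y|\leq\varepsilon$ lies in this chart and meets no line of $\calA$ other than $l_1=\{y=0\}$. For $t\in\CC$, let $s(t)$ be the point with coordinates
\[
y=\frac{\varepsilon}{1+|t|},\qquad x=ty^k .
\]
It lies in the bidisc and has $y\neq0$, so it belongs to $U$. It depends continuously on $t$, and $\psi(s(t))=t$.
\end{proof}

\section{Proof of Theorem \ref{thm: main}}\label{sec: proof}

We now take $\Sigma=\Sigma_m(\calA)$. The hypothesis of Theorem~\ref{thm: main} says that $Q$ takes a positive value, so we may fix $\psi$ and $s$ as in Proposition~\ref{prop: pencil}.

We use the following standard fact \cite[Corollaire~5.1]{Ver}: for any regular function $g\colon X\to\CC$ on a complex algebraic variety, there is a finite set $S\subset\CC$ such that $g$ is a locally trivial topological fibration over $\CC\setminus S$.

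\begin{lem}\label{lem: loops}
For every open neighborhood $T$ of $D$ in $Y$, there is a point $b\in T\cap U$ such that $\pi_1(T\cap U,b)\to\pi_1(U,b)$ is surjective.
\end{lem}

\begin{proof}
Choose $S$ as above for $\psi|_U$, and put $V=U\setminus\psi^{-1}(S)$. The function $\psi$ is bounded on the compact set $Y\setminus T$. So for $t\notin S$ with $|t|$ large, the fiber $C=U\cap\psi^{-1}(t)$ is contained in $T$. Let $b=s(t)$.

Since $U\setminus V$ is a proper algebraic subset of $U$, every element of $\pi_1(U,b)$ is represented by a loop $\gamma$ in $V$. The loop $\gamma'=s\circ\psi\circ\gamma$ also lies in $V$, and $\psi\circ\gamma'=\psi\circ\gamma$. By the homotopy sequence of the fibration $V\to\CC\setminus S$, the loop $\gamma\gamma'^{-1}$ is homotopic to a loop in $C$. But $\gamma'$ is null-homotopic in $U$, because it factors through $s\colon\CC\to U$. Hence $\gamma$ is homotopic in $U$ to a loop in $C\subset T\cap U$.
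\end{proof}

Next we recall how to view a cohomology class as an affine action. The sheaf $f_*\CC_F$ splits into rank one eigensheaves for $h$. This gives the usual identification (see \cite{CS})
\[
H^1(F,\CC)_\zeta\simeq H^1(\pi_1(U),\CC_\chi),
\]
where the character $\chi\colon\pi_1(U)\to\CC^\times$ sends the meridian of every line to $\zeta$. (The opposite convention gives $\zeta^{-1}$, which also has order $m$.) Fix a cocycle $c\colon\pi_1(U)\to\CC_\chi$. The cocycle identity says that
\begin{equation}\label{eq: action}
\gamma\cdot z=\chi(\gamma)z+c(\gamma)
\end{equation}
is an action of $\pi_1(U)$ on $\CC$, and $c$ is a coboundary exactly when this action has a fixed point. Let $Z\to U$ be the covering space whose fiber is the discrete set $\CC$ and whose monodromy is \eqref{eq: action}. Its sections over a connected open set $W\subset U$ correspond bijectively to the fixed points of $\pi_1(W)$ in a fiber.

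\begin{lem}\label{lem: local}
There is an open neighborhood $T$ of $D$ in $Y$ such that $Z$ has a section over $T\cap U$.
\end{lem}

\begin{proof}
Call an open set $B\subset Y$ \emph{good} if $Z$ has exactly one section over $B\cap U$. Given $a\in D$, choose local coordinates centered at $a$ in which $Y\setminus U$ is a union of $r\geq 1$ lines through the origin. We claim that every small ball $B$ around $a$ is good. To see this, we find a central element $\gamma\in\pi_1(B\cap U)$ with $\chi(\gamma)\neq1$.
\begin{enumerate}
\item If $r\leq2$, the group is abelian. Let $\gamma$ be a meridian of a component of $D$ through $a$. Then $\chi(\gamma)=\zeta\neq1$. This case includes all points of $D\cap E_p$ for $p\in\Sigma$.
\item If $r\geq3$, then $a$ is a point of multiplicity $r$ that was not blown up, so $m\nmid r$. Let $\gamma$ be an orbit of the scalar action of the unit circle on $B\cap U$. Like any orbit of a circle action, it is central. It winds once around each of the $r$ lines, so $\chi(\gamma)=\zeta^r\neq1$.
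\end{enumerate}
By \eqref{eq: action}, the element $\gamma$ has exactly one fixed point. As $\gamma$ is central, the whole group $\pi_1(B\cap U)$ fixes this point. The claim follows.

It remains to glue. Choose finitely many good sets $B_j$, with sections $\sigma_j$, and compact sets $K_j\subset B_j$ whose interiors cover $D$. Let $N_{jk}$ be the closure in $Y$ of the set of points of $K_j\cap K_k\cap U$ at which $\sigma_j\neq\sigma_k$. A point of $D\cap K_j\cap K_k$ has a good neighborhood $B\subset B_j\cap B_k$, and $\sigma_j=\sigma_k$ on $B\cap U$ by uniqueness. So $N_{jk}\cap D=\emptyset$. Therefore
\[
T=\Big(\bigcup_j\operatorname{int}K_j\Big)\setminus\bigcup_{j,k}N_{jk}
\]
is an open neighborhood of $D$. The restrictions of the $\sigma_j$ to the open sets $T\cap U\cap\operatorname{int}K_j$ agree on overlaps, and define a section over $T\cap U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
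Take $T$ and a section $\sigma$ from Lemma~\ref{lem: local}, and then $b$ from Lemma~\ref{lem: loops}. The point $\sigma(b)$ is fixed by $\pi_1(T\cap U,b)$, hence by $\pi_1(U,b)$. So $c$ is a coboundary. Since $c$ was arbitrary, $H^1(F,\CC)_\zeta=0$.
\end{proof}

\begin{rmk}\label{rmk: general}
The coefficients entered only through the condition $\chi(\gamma)\neq1$ in Lemma~\ref{lem: local}, so the same proof gives more. Let $\mathbb K$ be any field, and let $\chi\colon\pi_1(U)\to\mathbb K^\times$ take a value $\tau_i\neq1$ on the meridian of each $l_i$. Let $\Sigma$ consist of the points $p$ with $\mult(p)\geq3$ and $\prod_{i:\,p\in l_i}\tau_i=1$. If $Q$ takes a positive value, then $H^1(U,\mathbb K_\chi)=0$.
\end{rmk}

\section{Applications}\label{sec: applications}

We now deduce Theorem~\ref{thm: order}. Write $t_r$ for the number of points of multiplicity $r$. In view of the identity $\sum_r r(r-1)t_r=d(d-1)$, the next lemma is a form of Langer's inequality \cite[Proposition~11.3.1]{Lan}. The proof is that of de Borbon and Panov \cite{dBP}, with the case of the Kempf--Ness theorem that they need written out.

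\begin{lem}\label{lem: Langer}
If $d\geq4$ and every point has multiplicity less than $2d/3$, then
\[
\sum_{r\geq2}r(r-2)t_r\leq\frac23d^2-2d .
\]
\end{lem}

\begin{proof}
View the $L_i$ as vectors in $\CC^3$ with its standard Hermitian product. We first show that $\Phi(A)=\prod_i\|AL_i\|$ attains a minimum on $\mathrm{SL}_3(\CC)$. If not, $\Phi$ is bounded on some sequence $A_\nu$ with $\|A_\nu\|\to\infty$. Write $A_\nu=R'_\nu\operatorname{diag}(\mu_1,\mu_2,\mu_3)R_\nu$, with $R_\nu,R'_\nu$ unitary and with singular values $\mu_1\geq\mu_2\geq\mu_3>0$ depending on $\nu$. Then $\mu_1\mu_2\mu_3=1$ and $\mu_1/\mu_3\to\infty$. We may assume that $R_\nu$ converges to some $R$.

Let $\alpha$ be the number of vectors $RL_i$ whose first coordinate vanishes, and $\beta$ the number whose first two coordinates vanish. The former correspond to concurrent lines, so $\alpha<2d/3$. The lines are distinct, so $\beta\leq1<d/3$. Looking at the first nonzero coordinate of each $RL_i$, we find a constant $\kappa>0$ such that, for large $\nu$,
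\[
\Phi(A_\nu)\geq\kappa\,\mu_1^{d-\alpha}\mu_2^{\alpha-\beta}\mu_3^{\beta}
=\kappa\Big(\frac{\mu_1}{\mu_2}\Big)^{2d/3-\alpha}\Big(\frac{\mu_2}{\mu_3}\Big)^{d/3-\beta}.
\]
The right side tends to infinity, a contradiction.

Let $A$ be a minimum point and put $v_i=AL_i/\|AL_i\|$. For every traceless Hermitian matrix $H$, differentiating $\log\Phi(e^{\theta H}A)$ at $\theta=0$ gives $\sum_i v_i^*Hv_i=0$. Hence $\sum_i v_iv_i^*=\frac d3 I$. Taking the trace of the square, we get
\begin{equation}\label{eq: frame}
\sum_{i\neq j}|v_i^*v_j|^2=\frac{d^2}{3}-d .
\end{equation}
For a point $p\in\calL_2$ of multiplicity $r$, the Hermitian matrix $\sum_{i:\,p\in l_i}v_iv_i^*$ has rank $2$ and trace $r$. So its square has trace at least $r^2/2$. The ordered pairs of lines meeting at $p$ therefore contribute at least $r^2/2-r$ to \eqref{eq: frame}. Summing over $p$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: order}]
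Let $\zeta$ have order $m\geq6$. We may assume $m\mid d$, so that $d\geq6$. As in \cite{XYZ}, we apply Theorem~\ref{thm: main} with all $\lambda_i=1$. It is enough to show that $\sum_{r\geq6}r^2t_r<d^2$.

Suppose first that all multiplicities are less than $2d/3$. For $r\geq6$ we have $r^2\leq\frac32r(r-2)$, so Lemma~\ref{lem: Langer} gives $\sum_{r\geq6}r^2t_r\leq d^2-3d$.

Otherwise some point $p_0$ has multiplicity $r_0\geq2d/3$. Let $e=d-r_0$ be the number of lines missing $p_0$. Then $e<r_0$, and $e\geq1$ because $\calA$ is essential. Any other point of multiplicity $r$ lies on at least $r-1$ of these $e$ lines, so it accounts for at least $(r-1)(r-2)$ of their $e(e-1)$ ordered pairs. Since $r^2\leq2(r-1)(r-2)$ for $r\geq6$, we obtain
\[
\sum_{r\geq6}r^2t_r\leq r_0^2+2e(e-1)<(r_0+e)^2=d^2 .\qedhere
\]
\end{proof}

The remaining applications in \cite[\S4]{XYZ} are the Salvetti--Serventi conjecture, the bound $4$ on the order for complexified real arrangements, and Yoshinaga's sharp pair conjecture. They are derived there from the statements of Theorems~\ref{thm: main} and~\ref{thm: order} together with earlier results, so those derivations apply unchanged.

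\end{document}
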